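# When positivity forces a dagger: unitarity, integrality and Property F for braided fusion categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof, Gelaki, Nikshych and Ostrik asked whether every fusion category with positive dimensions admits a positive dagger. We prove that it does if it is braided and generated by objects with multiplicity-free fusion graphs. For arbitrary multiplicities, we reduce the question to the boundedness of finitely many three-strand braid orbits. We also prove that braids act with algebraic integer eigenvalues in every braided fusion category. It follows that a weakly integral braided fusion category has finite braid group images exactly when all its Galois conjugates admit a positive dagger. This proves the open direction of the Property F conjecture in the multiplicity-free case.

## 1. Introduction

Heunen and Karvonen [HK] showed that monads behave well on a dagger category when all structure respects the dagger. They explained the Frobenius law as a coherence between dagger and closure. The dagger itself is an input to their theory. We ask when it is forced by the rest of the structure, in the setting of fusion categories over ℂ.

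A fusion category is **unitary** if it is tensor equivalent to a monoidal dagger category that is a C\*-category. It is **pseudo-unitary** if it has a spherical structure in which every simple object $a$ has dimension $d_a>0$. Unitary implies pseudo-unitary. The converse is a long-standing question [ENO; EGNO, Remark 9.4.7].

### Previous results

**Daggers.** A unitary structure is unique when it exists [Re]. Every separable algebra is then isomorphic to a dagger Frobenius monoid [CGGH, GYZ]. Existence is known for specific constructions, notably quantum groups [We] and weakly group-theoretical categories [GHR]. Without positive dimensions, even an indefinite dagger can fail to exist [Ya]. Godfard [Go1, Go2] proved that the braid representations of any braided fusion category are semisimple and carry Hodge structures. They therefore preserve Hermitian forms, which may be indefinite.

**Property F.** A braided fusion category has *Property F* if all its braid group images are finite. Naidu and Rowell [NR] conjectured that this holds exactly when the category is *weakly integral*, meaning that its Frobenius–Perron dimension is an integer. Property F implies weak integrality for modular and for pseudo-unitary categories [LR, ABCPT]. The other direction is known for weakly group-theoretical categories [GN]; see also [Ga2].

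**Integrality.** Integrality results are known for quantum groups, for example [MW]. I know of none for general braided fusion categories.

### New results

A set $\Sigma$ of simple objects *generates* $\mathcal C$ if every simple object is a summand of a tensor product of members of $\Sigma$.

**Theorem A.** *Let $\mathcal C$ be a pseudo-unitary braided fusion category generated by $\Sigma$. Suppose that $a\otimes b$ is multiplicity-free for every $a\in\Sigma$ and every simple $b$. Then $\mathcal C$ is unitary.*

In particular, every multiplicity-free pseudo-unitary braided fusion category is unitary. The Yang–Lee category shows that positivity of dimensions cannot be dropped.

Let $\omega_{Y,Z}\in\mathrm{End}(Y\otimes Z)$ be the double braiding. For simple $a,b$, put
$$s_{a,b}=1_a\otimes\mathrm{coev}_b\in\mathrm{Hom}(a,a\otimes b\otimes b^*).$$
Let $O_{a,b}$ be the orbit of $s_{a,b}$ under the group generated by $\omega_{a,b}\otimes1$ and $1\otimes\omega_{b,b^*}$. The next three theorems allow arbitrary multiplicities.

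**Theorem B.** *For a pseudo-unitary braided fusion category $\mathcal C$ generated by $\Sigma$, the following are equivalent.*

1. *$\mathcal C$ is unitary.*
2. *For all $X$ and $n$, the braid group $B_n$ has bounded image in $\mathrm{End}(X^{\otimes n})$.*
3. *$O_{a,b}$ is bounded for every $a\in\Sigma$ and every simple $b$.*

**Theorem C.** *In every braided fusion category, the eigenvalues of every braid acting on $X^{\otimes n}$ are algebraic integers.*

**Theorem D.** *For a weakly integral braided fusion category $\mathcal C$ generated by $\Sigma$, the following are equivalent.*

1. *$\mathcal C$ has Property F.*
2. *$O_{a,b}$ is finite for every $a\in\Sigma$ and every simple $b$.*
3. *Every Galois conjugate of $\mathcal C$ is unitary.*

*They hold if $a\otimes b$ is multiplicity-free for every $a\in\Sigma$ and every simple $b$.*

I do not settle the unitarity question or the Property F conjecture for arbitrary multiplicities. The multiplicity hypothesis is used only in Proposition 3.2. Theorem D shows that a positive answer to the unitarity question would imply the open direction of the Property F conjecture.

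## 2. Conventions and Hodge theory

We suppress associators, and often write $YZ$ for $Y\otimes Z$. In any braided fusion category there is an $r\ge1$ with $\omega^r=1$. Indeed, $\omega$ is quasi-unipotent [Et] and semisimple [Go2].

A pseudo-unitary braided fusion category always carries its positive spherical structure. Its twists $\theta_a$ are roots of unity, and
$$\mathrm{Tr}(f)=\sum_{c\text{ simple}} d_c\,\mathrm{tr}\big(f\mid\mathrm{Hom}(c,Y)\big),\qquad f\in\mathrm{End}(Y).\tag{1}$$

For natural endomorphisms $f$ of the identity functor and $p$ of $\otimes$, put
$$(\partial f)_{Y,Z}=f_Y\otimes1+1\otimes f_Z-f_{YZ},$$
$$(\delta p)_{X,Y,Z}=p_{X,Y}\otimes1+p_{XY,Z}-1\otimes p_{Y,Z}-p_{X,YZ}.$$

**Ocneanu rigidity** [ENO, Theorem 2.27]. *In a fusion category, $\delta p=0$ if and only if $p=\partial f$ for some $f$.*

A **variation** means a polarizable complex variation of Hodge structure, with rational degrees allowed. It is a flat bundle with a smooth grading $V=\bigoplus V^k$ such that
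$$\nabla V^k\subset A^{1,0}(V^{k-1})\oplus A^1(V^k)\oplus A^{0,1}(V^{k+1}).$$
It admits a *polarization*: a flat Hermitian form for which the $V^k$ are orthogonal and definite of sign $(-1)^{\lfloor k\rfloor}$. Its grading operator $P$ acts by $k$ on $V^k$.

The dual of a variation is a variation with negated degrees. So is its pullback along an antiholomorphic map. A unitary local system is a variation with $P=0$.

**Theorem of the fixed part** (Griffiths, Schmid; see [De, §1]). *On a smooth algebraic curve, the graded components of a global flat section of a variation are flat. In particular, if $\phi:V\to V'$ is a flat map between variations, then $P'\phi-\phi P$ is flat.*

For simple objects $a_1,\dots,a_n,c$, let $V(a_1,\dots,a_n;c)$ be the local system on $\mathrm{Conf}_n(\mathbb C)$ defined by the pure braid action on $\mathrm{Hom}(c,a_1\cdots a_n)$. Trivialize it over the real configurations $z_1<\dots<z_n$. We use the main theorem of [Go1], for braided functors, in the following form.

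**Godfard's theorem.** *For every braided fusion category, these local systems carry variations that are compatible with permutations of the points and with gluing at the boundary of the orbifold compactification.*

Compatibility with gluing has the following meaning. The grading operators for $n=2$ are constant and define a natural endomorphism $p$ of $\otimes$. When a real configuration degenerates according to a bracketing, $P$ converges to the sum of one copy of $p$ for each tensor product in that bracketing.

For $n=3$ we restrict $V(a,b,c;w)$ to the configurations $(0,t,1)$. The monodromies around $t=0$ and $t=1$ are $T_0=\omega_{a,b}\otimes1$ and $T_1=1\otimes\omega_{b,c}$. The limits of $P$ along the interval $(0,1)$ are
$$P(0)=p_{a,b}\otimes1+p_{ab,c},\qquad P(1)=1\otimes p_{b,c}+p_{a,bc}.\tag{2}$$

**Lemma 2.1.** *If $v\in\mathrm{Hom}(w,abc)$ has bounded orbit under $\langle T_0,T_1\rangle$, then $(\delta p)_{a,b,c}\,v=0$.*

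*Proof.* The group acts boundedly on the span $U$ of the orbit, so $U$ is a unitary local system. Apply the theorem of the fixed part to the inclusion of $U$, graded in degree zero. It shows that $P(t)v$ is constant on $(0,1)$. Now use (2). ∎

## 3. Multiplicity one gives a bounded orbit

In Sections 3–5, $\mathcal C$ is a pseudo-unitary braided fusion category.

Tangles are framed, oriented and coloured by simple objects. Write $[T]$ for the Reshetikhin–Turaev value of a tangle $T$ [Tu]. Let $T^\dagger$ be its reflection in a horizontal plane with orientations reversed. Extend $\dagger$ antilinearly to linear combinations. For a braid, $\beta^\dagger=\beta^{-1}$. At this stage $\dagger$ is an operation on diagrams only.

**Lemma 3.1.** *For every link $L$, $[L^\dagger]=\overline{[L]}$.*

*Proof.* By Alexander's theorem, $L$ is the closure of a colour-preserving braid $\beta$, up to framing. Framing corrections are roots of unity, and $\dagger$ inverts them.

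Sum a polarization of $V(a_1,\dots,a_n;c)$ over the colour-preserving permutations. The result is a polarization invariant under $\beta$. Hence $\mathrm{tr}\,\beta^{-1}=\overline{\mathrm{tr}\,\beta}$ on $\mathrm{Hom}(c,a_1\cdots a_n)$. Now use (1). ∎

Let $W_j$ denote a loop coloured $j$ encircling a given bundle of strands. On the $c$-isotypic part it acts by $S_{jc}/d_c$, where $S_{jc}$ is the Hopf link invariant.

**Proposition 3.2.** *If $a\otimes b$ is multiplicity-free, then $O_{a,b}$ is bounded.*

*Proof.* The Drinfeld centre of $\mathcal C$ is pseudo-unitary and contains $\mathcal C$ as a full braided subcategory. Passing to it, we may assume that the matrix $S$ is invertible.

By hypothesis $\mathrm{End}(ab)=\bigoplus_c\mathbb C e_c$, where $e_c$ is the projection onto the summand $c$. Since $S$ is invertible, $e_c=[E_c]$ for a linear combination $E_c$ of the $W_j$. By Lemma 3.1, the eigenvalue of $[W_j^\dagger]$ on each summand is conjugate to that of $[W_j]$. Hence also $[E_c^\dagger]=e_c$.

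Let $T:ab\to ab$ be a tangle, and write $[T]=\sum_c T_c\,e_c$. Lemma 3.1 gives
$$d_c\overline{T_c}=\overline{\mathrm{Tr}[TE_c]}=\mathrm{Tr}[E_c^\dagger T^\dagger]=d_c\,(T^\dagger)_c .$$

Bending the last strand is a linear isomorphism $x\mapsto\hat x$ from $\mathrm{Hom}(a,abb^*)$ to $\mathrm{End}(ab)$. For tangles $x,y:a\to abb^*$, an isotopy and the last display give
$$\mathrm{Tr}[x^\dagger y]=\mathrm{Tr}[\hat x^\dagger\hat y]=\sum_c d_c\,\overline{\hat x_c}\,\hat y_c .$$
The right side is a positive definite form in $[x]$ and $[y]$. The left side is unchanged when $x$ and $y$ are composed with the same pure braid. So pure braids act unitarily on the span of the values of such tangles. This span contains $s_{a,b}$. ∎

## 4. From three strands to all braids

We prove (3)⇒(2) in Theorem B. The main point is that duality preserves Hodge degrees rather than negating them.

Write $f^t:Z^*\to Y^*$ for the transpose of $f:Y\to Z$. Define a natural endomorphism $q$ of $\otimes$ by $(q_{Y,Z})^t=p_{Z^*,Y^*}$.

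**Lemma 4.1.** *$p-q=\partial f$ for some $f$.*

*Proof.* Let $V=V(a,b,c;w)$ and $V'=V(c^*,b^*,a^*;w^*)$, both restricted to the configurations $(0,t,1)$. The pairing $\langle v',v\rangle=v^t\circ v'$ identifies the fibre of $V$ with the dual of the fibre of $V'$.

Since $(\omega_{Y,Z})^t=\omega_{Z^*,Y^*}$, the dual local system of $V'$ has monodromies $T_1^{-1}$ around $0$ and $T_0^{-1}$ around $1$. Pull it back along $t\mapsto1-\bar t$. This exchanges the two loops and reverses their orientations, so the result is $V$.

We have obtained a second variation on $V$. Its degrees have been negated twice, so its grading operator $\tilde P(t)$ is the transpose of $P'(1-\bar t)$. By (2),
$$\tilde P(0)=q_{a,b}\otimes1+q_{ab,c},\qquad\tilde P(1)=1\otimes q_{b,c}+q_{a,bc}.$$
By the theorem of the fixed part, $P-\tilde P$ is flat. Hence $\delta p=\delta q$, and Ocneanu rigidity applies. ∎

**Lemma 4.2.** *There is a natural endomorphism $h$ of the identity such that $p_{a,b}=(\partial h)_{a,b}$ whenever $O_{a,b}$ is bounded.*

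*Proof.* Lemma 2.1 for the triple $(a,\mathbf1,\mathbf1)$ shows that the scalar $p_{a,\mathbf1}$ equals $\kappa:=p_{\mathbf1,\mathbf1}$. Define scalars $g_c$ by $p_{c,c^*}\,\mathrm{coev}_c=g_c\,\mathrm{coev}_c$. Regard $g$ as a natural endomorphism of the identity.

Suppose that $O_{a,b}$ is bounded, and put
$$s=\mathrm{coev}_{ab}=(s_{a,b}\otimes1_{a^*})\,\mathrm{coev}_a\in\mathrm{Hom}(\mathbf1,abb^*a^*).$$
Let $P_1,P_2,P_3$ be the sums of copies of $p$ for the respective bracketings
$$(a(bb^*))a^*,\qquad((ab)b^*)a^*,\qquad(ab)(b^*a^*).$$
We compare their values on $s$.

- Naturality gives $P_1s=(g_b+\kappa+g_a)s$.
- We have $P_2-P_1=(\delta p)_{a,b,b^*}\otimes1$. This kills $s$ by Lemma 2.1.
- We have $P_2-P_3=(\delta p)_{ab,b^*,a^*}$. For simple $x,y,z$, both $T_0$ and $T_1$ act on $\mathrm{Hom}(\mathbf1,xyz)$ by scalars that are roots of unity. So this operator also kills $s$, by Lemma 2.1 and naturality.
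- Sliding morphisms around the cup gives $P_3s=\big((p_{a,b}+q_{a,b}+g_{ab})\otimes1\big)s$.

Therefore $(p+q)_{a,b}=\partial(g+\kappa)_{a,b}$. With $f$ from Lemma 4.1, take $h=(f+g+\kappa)/2$. ∎

*Proof of (3)⇒(2).* Let $a_1,\dots,a_n\in\Sigma$, and use the bracketing $a_1(a_2(\cdots a_n))$. By Lemma 4.2, the limiting grading operator of $V(a_1,\dots,a_n;c)$ telescopes to the scalar $\sum_i h_{a_i}-h_c$. Hence the variation is concentrated in one degree, its polarization is definite, and the pure braid image is bounded.

Every simple object is a summand of a product of members of $\Sigma$. By cabling, pure braid images are therefore bounded for all colours. Finally, the pure braid group has finite index in $B_n$. ∎

## 5. From bounded braids to a dagger

Assume condition (2) of Theorem B. We pass from braids to tangles, then to graphs, and then to the associator.

### Positivity for tangles

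**Lemma 5.1.** *Let $Y$ be a word of upward strands. For every linear combination $T$ of tangles $Y\to Y$, we have $\mathrm{Tr}[T^\dagger T]\ge0$.*

*Proof.* We use the averaging argument familiar from de Finetti's theorem. Let $\tau$ be the trace normalized by $\tau(1)=1$. Let $E_Z$ be the normalized right partial trace over $Z$.

By (1) and boundedness, $\tau$ is a positive combination of characters of unitary representations on each group of colour-preserving braids. So $\tau[y^\dagger y]\ge0$ for every linear combination $y$ of such braids.

Suppose $y$ acts on $YZ$. Let $y^U$ be the same combination acting on $YUZ$, with the strands $U$ passing behind all others. An isotopy gives
$$E_Z[y^U]=E_Z[y]\otimes1_U.\tag{3}$$

By Alexander's theorem for tangles, each tangle $Y\to Y$ is a partial closure of a braid, up to framing. By (3), we may use one auxiliary word $Z$ for all the terms of $T$. This gives $y$ with $E_Z[y]=[T]$ and $E_Z[y^\dagger]=[T^\dagger]$.

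On $YZ^M$, put $y_m=y^{Z^{m-1}}\otimes1$ for $1\le m\le M$. Take partial traces from the right and use (3). This gives $\tau[y_m^\dagger y_{m'}]=\tau[T^\dagger T]$ for $m\ne m'$. Hence
$$0\le\tau\Big[\big(\textstyle\sum_m y_m\big)^\dagger\big(\sum_m y_m\big)\Big]=M(M-1)\,\tau[T^\dagger T]+M\,\tau[y^\dagger y].$$
Divide by $M^2$ and let $M\to\infty$. ∎

### Positivity for paired graphs

Until the last step of this section, assume that the transparent objects of $\mathcal C$ form either $\mathrm{Vec}$ or $\mathrm{sVec}$.

Put $H_{ab}^c=\mathrm{Hom}(c,ab)$. Composition identifies its dual with $\mathrm{Hom}(ab,c)$.

A **paired graph** is a coloured ribbon graph whose coupons have the shapes $c\to ab$ and $ab\to c$, matched in pairs of opposite shape and equal colours. To evaluate it, label each pair by dual bases and sum. Reflection defines $N^\dagger$ for a paired graph $N$, keeping the matching.

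**Lemma 5.2.** *For every paired graph $N$, there is a linear combination $T$ of tangles with $[T]=[N]$ and $[T^\dagger]=[N^\dagger]$.*

*Proof.* The combination $\Omega=(\dim\mathcal C)^{-1}\sum_j d_jW_j$ evaluates to the projection onto the transparent part [Mü]. Let $\Theta$ be the full twist of the encircled ribbons. A nontrivial transparent simple object has twist $-1$. So $\Pi=\Omega(1+\Theta)/2$ and $\Pi^\dagger$ both evaluate to the projection onto the $\mathbf1$-isotypic part.

Isotope the two coupons of a pair into a small box. Arrange that the upper coupon, with its $c$-leg bent, has shape $\mathbf1\to abc^*$, and that the lower coupon is its mirror image. After summing over dual bases, the box evaluates to $d_c$ times the projection of $abc^*$ onto its $\mathbf1$-isotypic part.

The box is its own mirror image. We may therefore replace it by $d_c\Pi$ in $N$ and by $d_c\Pi^\dagger$ in $N^\dagger$. Do this for every pair. ∎

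Thus Lemmas 3.1 and 5.1 hold for linear combinations of paired graphs.

### Making the associator unitary

We now use invariant theory, in the spirit of Meir's treatment of semisimple Hopf algebras [Me]. For simple $a,b,c,w$, put
$$L=\bigoplus_e H_{ab}^e\otimes H_{ec}^w,\qquad R=\bigoplus_f H_{bc}^f\otimes H_{af}^w.$$
Composition gives isomorphisms $\iota_L,\iota_R$ from these spaces to $\mathrm{Hom}(w,abc)$. The associator is $F=\iota_R^{-1}\iota_L$. Put
$$\mathcal W=\bigoplus_{a,b,c,w}\mathrm{Hom}(L,R)\oplus\mathrm{Hom}(R,L),\qquad x=(F,F^{-1})\in\mathcal W.$$
The group $G=\prod\mathrm{GL}(H_{ab}^c)$ acts on $\mathcal W$.

**Lemma 5.3.** *The orbit $Gx$ is closed.*

*Proof.* A point $(A,B)$ of its closure satisfies $B=A^{-1}$ and the pentagon equation. It therefore defines a monoidal category with the fusion rules of $\mathcal C$.

For the indices $(a,a^*,a;a)$, consider the entries of $A$ and $B$ with $e=f=\mathbf1$. Their product is $G$-invariant and is nonzero at $x$, so both entries are nonzero. Thus both zigzag composites for $a$ and $a^*$ are nonzero scalars. Rescale so that one equals $1$. The other is then idempotent, and so also equals $1$. Hence $(A,B)$ defines a fusion category.

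The Lie algebra of the stabilizer of $(A,B)$ is the kernel of $\delta$ in that category. By Ocneanu rigidity it equals the image of $\partial$, which depends only on the fusion rules. So all orbits in the closure have the same dimension, and $Gx$ is closed. ∎

Choose inner products on the spaces $H_{ab}^c$, and let $K\subset G$ be the product of their unitary groups. Put $(A,B)^\dagger=(B^*,A^*)$. The fixed set $W$ is a real form of $\mathcal W$. It carries the $K$-invariant Euclidean quadratic form $\sum d_w\,\mathrm{tr}(BA)$.

**Procesi–Schwarz theorem** [PS]. *Let a compact Lie group $K$ act orthogonally on $W$. An algebra homomorphism $\chi:\mathbb R[W]^K\to\mathbb R$ is evaluation at a point of $W$ if and only if $\chi(|\nabla\varphi|^2)\ge0$ for all $\varphi\in\mathbb R[W]^K$.*

Extend invariants complex-polynomially to $\mathcal W$. We check the hypotheses for $\chi(\varphi)=\varphi(x)$.

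*Reality.* By the first fundamental theorem for general linear groups, invariants are spanned by complete contractions of blocks of $A$ and $B$. An entry of $F$ is $d_w^{-1}$ times the value of a tetrahedral graph. The transposed entry of $F^{-1}$ is $d_w^{-1}$ times the value of the mirror graph. Contracting two indices pairs two coupons.

So $\varphi(x)=[N]$ for a combination $N$ of closed paired graphs. The invariant $v\mapsto\overline{\varphi(v^\dagger)}$ takes the value $[N^\dagger]$ at $x$. If $\varphi$ is real on $W$, these two invariants coincide. Lemmas 3.1 and 5.2 then show that $\varphi(x)$ is real.

*Positivity.* Write $\nabla\varphi=(\alpha,\alpha')$. Both components are equivariant polynomial maps, and $\alpha'(v)=\alpha(v^\dagger)^*$. Each block of $\alpha$ is a combination of contractions with four free indices.

Fix $a,b,c$. Pair the four free indices with the four coupons of the graph $abc\to w\to abc$ that fuses in the left bracketing and splits in the right bracketing. Sum over $w$ and the intermediate colours. This gives a combination $N$ of paired graphs such that, on $\mathrm{Hom}(w,abc)$,
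$$[N]=\iota_R\,\alpha(x)\,\iota_L^{-1},\qquad[N^\dagger]=\iota_L\,\alpha'(x)\,\iota_R^{-1}.$$
By (1) and Lemmas 5.1 and 5.2,
$$\sum_w d_w\,\mathrm{tr}\big(\alpha'(x)\alpha(x)\big)=\mathrm{Tr}[N^\dagger N]\ge0.$$
Summing over $a,b,c$ gives $\chi(|\nabla\varphi|^2)\ge0$.

Hence some $x_0\in W$ has the same invariants as $x$. The $G$-orbit of a point of $W$ is closed [Bi], and invariants separate closed orbits. By Lemma 5.3, $x_0\in Gx$. In other words, there are inner products on the $H_{ab}^c$ for which every $F$ is unitary.

Unitarity of $F$ for the triples $(a,\mathbf1,b)$ shows that all unit constraints have the same norm. Rescale all inner products by one constant to make this norm $1$. Now realize $\mathcal C$ as the category of finite-dimensional Hilbert spaces graded by the simple objects, with
$$(Y\otimes Z)_c=\bigoplus_{a,b} Y_a\otimes Z_b\otimes H_{ab}^c.$$
The Hilbert space adjoint is the required dagger.

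### The general case

Let $\mathrm{Rep}(\Gamma)$ be the maximal Tannakian subcategory of the transparent objects of $\mathcal C$, and let $\mathcal D$ be the de-equivariantization [DGNO, §4]. Then $\mathcal D$ is braided and pseudo-unitary, and its transparent objects form $\mathrm{Vec}$ or $\mathrm{sVec}$. The braided functor $\mathcal C\to\mathcal D$ is dominant, so $\mathcal D$ has bounded braid images. Thus $\mathcal D$ is unitary.

The category $\mathcal C\simeq\mathcal D^\Gamma$ is Morita equivalent to the graded extension $\mathcal D\rtimes\Gamma$. Unitarity passes to graded extensions and to Morita equivalent fusion categories, by [GHR, Theorem 5.17] together with [Re, CGGH]; see [Ga2, §5]. So $\mathcal C$ is unitary.

*Proof of Theorems A and B.* We have just proved (2)⇒(1), and Section 4 proved (3)⇒(2). Every braiding of a unitary fusion category is unitary [Ga1, Theorem 3.2], which gives (1)⇒(3). Theorem A follows from Theorem B and Proposition 3.2. ∎

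## 6. Integrality

Now let $\mathcal C$ be any braided fusion category. By Ocneanu rigidity, its associator and braiding can be defined over a number field [ENO, DHW]. Let $\mathbb K$ be the completion of that field at any finite place. We show that every pure braid representation $V(a_1,\dots,a_n;c)$ preserves a norm over $\mathbb K$. This proves Theorem C, since every braid has a pure power.

Deducing integrality from the vanishing of symmetric differentials is an idea of Katzarkov, Zuo and Klingler; see [Ka, Kl]. The new point is that the fusion rules force this vanishing.

### Symmetric differentials

Let $\mathfrak B$ be the extended Bruhat–Tits building of $\mathrm{GL}_N(\mathbb K)$, the space of norms on $\mathbb K^N$. Its apartments are copies of $\mathbb R^N$, with coordinates defined up to permutation and translation. We use the following result.

**Harmonic maps to buildings** [GS, Ka, Ey]. *Let $V$ be a semisimple $\mathbb K$-local system of rank $N$ on a smooth complex projective variety $M$. There is an equivariant, locally Lipschitz map $u:\tilde M\to\mathfrak B$ whose composite with every holomorphic map from a Kähler manifold is harmonic. Outside a closed set of Hausdorff codimension at least two, $u$ locally takes values in an apartment and has pluriharmonic coordinates $u_i$. For each $k\ge1$, the expression*
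$$\sigma_k=\sum_i(\partial u_i)^k$$
*extends to a holomorphic section of $\mathrm{Sym}^k\Omega^1_M$.*

If all $\sigma_k$ vanish, then $u$ is constant and the monodromy preserves a norm.

**Lemma 6.1.** *The differential $\sigma_k=\sigma_k(V)$ is independent of $u$ and additive in direct sums. If $f$ is a morphism of smooth projective varieties and $f^*V$ is semisimple, then $\sigma_k(f^*V)=f^*\sigma_k(V)$.*

*Proof.* Let $u,u'$ be harmonic maps. Any two geodesic germs in $\mathfrak B$ lie in a common apartment. So, for almost every tangent vector, we may compute the first derivatives of $u$, $u'$ and their geodesic interpolations in one copy of $\mathbb R^N$. Write $D=u'-u$ there.

Let $0\le\eta\le\frac12$ be a smooth function of compact support. Compare the energies of $u$ and $u'$ with those of $u+\eta D$ and $u'-\eta D$. Minimality gives $\int\langle dD,d(\eta D)\rangle\le\int|d(\eta D)|^2$, with integrals over the unit tangent bundle. Hence
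$$\int\eta(1-\eta)\,|dD|^2\le\int\Big(|d\eta|\,|D|\,|dD|+|d\eta|^2|D|^2\Big).\tag{4}$$

For two equivariant maps over the compact variety $M$, take $\eta=\frac12$. Then $dD=0$ almost everywhere, which proves independence of $u$. Additivity follows, because the product of the buildings of $V$ and $V'$ is a convex subset of the building of $V\oplus V'$.

Inequality (4) also shows that if uniformly Lipschitz harmonic maps converge uniformly, then their differentials $\sigma_k$ converge locally in $L^1$. In a chart, approximate $f$ by translates $f_j$ that send almost every point into the regular set of $u$. These exist by Fubini's theorem. Then $\sigma_k(u\circ f_j)=f_j^*\sigma_k(u)$. Passing to the limit proves the last claim. ∎

We need the same construction on a smooth quasi-projective variety $M$, for semisimple $V$ with *finite monodromy at infinity*. This means that the monodromy has finite order on every punctured disc in $M$ that is meromorphic at the puncture.

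By Selberg's lemma, there is a finite étale Galois cover on which the monodromy group is torsion-free. On that cover, $V$ extends to a smooth projective compactification and so has differentials $\sigma_k$. Apply Lemma 6.1 to common covers and to resolutions of rational maps. It shows that the $\sigma_k$ are independent of choices and descend to $M$. They retain all the properties above.

### Vanishing

The local systems $V(a_1,\dots,a_n;c)$ are semisimple [Go2]. They also have finite monodromy at infinity. Indeed, the braid of a meromorphic punctured disc is conjugate to a product of powers of full twists on nested or disjoint clusters. These twists commute, and each is a product of commuting double braidings.

Fix $c$, $k$, and integers $m_1,\dots,m_k\ge0$. On $\mathbb C^n$ put $\xi_m=\sum_i z_i^m\,\partial/\partial z_i$. Define a holomorphic function on $\mathrm{Conf}_n(\mathbb C)$ by
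$$Q(a_1,\dots,a_n)=\sigma_k\big(V(a_1,\dots,a_n;c)\big)(\xi_{m_1},\dots,\xi_{m_k}).$$
Extend $Q$ multilinearly to the complexified fusion ring. It is invariant under simultaneous permutations of labels and points.

**Lemma 6.2.**

1. *$Q$ is a homogeneous polynomial of degree $\ell=\sum_j(m_j-1)$, or zero. In particular its degree is bounded independently of $n$.*
2. *Its restriction to $z_1=z_2$ is $Q(a_1a_2,a_3,\dots,a_n)$.*
3. *$Q(a_1,\dots,a_{n-1},1)=Q(a_1,\dots,a_{n-1})$, and $Q=0$ for $n=1$.*

*Proof.* Substitute $z_1=z_2+y^r$. Allow $y=0$, but no other collisions. Since $\omega^r=1$, the pulled-back local system extends across the divisor $y=0$. That divisor is $\mathrm{Conf}_{n-1}(\mathbb C)$, and the restriction to it is the cabled representation
$$\bigoplus_e H_{a_1a_2}^e\otimes V(e,a_3,\dots,a_n;c).$$
The extension is again semisimple with finite monodromy at infinity.

The lift of $\xi_m$ has $y$-component
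$$\frac{z_1^m-z_2^m}{r\,y^{r-1}}=\frac yr\cdot\frac{z_1^m-z_2^m}{z_1-z_2}.$$
So it is holomorphic, is tangent to the divisor, and restricts there to $\xi_m$. Hence $Q$ extends holomorphically across $y=0$. It is invariant under multiplication of $y$ by $r$-th roots of unity, so it is holomorphic in $z_1$. Lemma 6.1 gives the restriction stated in (2).

By symmetry, $Q$ is holomorphic on $\mathbb C^n$ outside a set of codimension two, and is therefore entire. The local system is isomorphic to its pullback under any dilation. So $\sigma_k$ is dilation invariant and $Q$ is homogeneous of degree $\ell$. This proves (1).

For (3), a point labelled $\mathbf1$ gives a local system pulled back along the map forgetting that point. This map carries $\xi_m$ to $\xi_m$. For $n=1$ the local system is trivial. ∎

*Proof of Theorem C.* The complexified fusion ring is commutative and semisimple, so its primitive idempotents form a basis. We show that $Q(\varepsilon_1,\dots,\varepsilon_n)=0$ for all primitive idempotents $\varepsilon_i$.

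Suppose first that they are not all equal, say $\varepsilon_1\ne\varepsilon_2$. Replace the first point by $M>\max(\ell,0)$ points $y_1,\dots,y_M$, each labelled $\varepsilon_1$. Since $\varepsilon_1\varepsilon_2=0$, the resulting polynomial vanishes on each hyperplane $y_j=z_2$. It is therefore divisible by $\prod_j(y_j-z_2)$. Its degree is less than $M$, so it is zero. Now set every $y_j=z_1$ and use $\varepsilon_1^2=\varepsilon_1$. This gives $Q(\varepsilon_1,\dots,\varepsilon_n)=0$.

Suppose next that all the labels equal $\varepsilon$ and that $n\ge2$. The element $1-\varepsilon$ is the sum of the other primitive idempotents. So the first case gives
$$Q(\varepsilon,\dots,\varepsilon,\varepsilon)=Q(\varepsilon,\dots,\varepsilon,1).$$
This vanishes by Lemma 6.2(3) and induction on $n$.

The fields $\xi_0,\dots,\xi_{n-1}$ span every tangent space of $\mathrm{Conf}_n(\mathbb C)$, by the Vandermonde determinant. Hence every $\sigma_k$ vanishes, and the monodromy preserves a norm over $\mathbb K$. As the finite place was arbitrary, all eigenvalues are algebraic integers. ∎

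## 7. Consequences

*Proof of Theorem D.* Every Galois conjugate of $\mathcal C$ has the same fusion rules as $\mathcal C$. It is therefore weakly integral, and hence pseudo-unitary [ENO, Proposition 8.24].

The implication (1)⇒(2) is immediate. Finiteness of an orbit is preserved by Galois conjugation, so (2)⇒(3) follows from Theorem B.

Assume (3). By Theorem C, the eigenvalues of a braid are algebraic integers. By (3), all their conjugates have modulus one. By Kronecker's theorem they are roots of unity. Braids act unitarily, so each braid acts with finite order. A finitely generated linear torsion group is finite, by Schur's theorem. This proves (1).

Under the multiplicity hypothesis, Theorem A applied to each conjugate gives (3). ∎

Finally, we return to monads. For the categories of Theorem A, the dagger hypotheses of [HK] can always be met for separable algebras.

**Corollary.** *Let $\mathcal C$ be as in Theorem A, with the dagger constructed there, and let $B$ be a separable algebra in $\mathcal C$. Then $-\otimes B$ is isomorphic to a dagger Frobenius monad $T$. Every Eilenberg–Moore algebra of $T$ is isomorphic to a Frobenius–Eilenberg–Moore algebra.*

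*Proof.* By [GYZ], $B$ is isomorphic to a dagger Frobenius monoid. This gives $T$ by [HK, §5].

By separability, every algebra is a retract of a free algebra $TY$. The algebra endomorphisms of $TY$ are closed under the dagger [HK, §6], so they form a finite-dimensional C\*-algebra. The retract is therefore the image of a self-adjoint idempotent. Split this idempotent by an isometry $i$.

The structure map of the retract is $a=i^\dagger\mu_YT(i)$. Its adjoint $T(i^\dagger)\,\mu_Y^\dagger\, i$ is a composite of algebra homomorphisms. By [HK, §6], this is equivalent to the Frobenius law for $a$. ∎
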